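\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\us}{\underline{s}}
\newcommand{\ut}{\underline{t}}

\begin{document}

\title[Higher order approximation of SPDEs via It\^o's formula]{Higher order approximation of SPDEs with additive space-time white noise via It\^o's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

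\begin{abstract}
Djurdjevac, Gerencs\'er and Kremp proved that the accelerated exponential Euler scheme and a splitting scheme for stochastic reaction-diffusion equations on the circle converge strongly with rate almost $1$ in time and almost $1/2$ in space. We give a short proof of both theorems, under slightly weaker assumptions. The temporal rate comes from one application of the scalar It\^o formula, which treats bounded and superlinear nonlinearities at once. The proof needs no stochastic sewing, no Besov spaces, no change of measure, and no a priori bounds on the schemes.

\bigskip
\noindent{\sc Mathematics Subject Classification (2020): 60H15, 60H35}
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the strong approximation of the equation
\begin{equation}\label{eq:SPDE}
\partial_t u=\Delta u+f(u)+\xi
\end{equation}
on $[0,T]\times\T$. Here $\xi$ is space-time white noise and $f$ is a scalar function, for instance the Allen--Cahn nonlinearity $f(a)=a-a^3$.

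Finite difference schemes built on increments of the noise converge with rate $1/4$ in time and $1/2$ in space \cite{Gy}, and no better rate can be extracted from these increments \cite{DG}. (In this overview we suppress arbitrarily small losses in the exponents.) Jentzen and Kloeden \cite{JK} sampled the stochastic convolution instead and obtained temporal rate $1$, but under a hypothesis which for \eqref{eq:SPDE} forces $f$ to be affine \cite[Proposition~1.2]{DGK}. For nonlinear $f$, rate $1/2$ was reached in \cite{Jen,Wang}. The problem was settled by Djurdjevac, Gerencs\'er and Kremp \cite{DGK}. With $M$ time steps and Fourier modes up to $N$, they proved the error bound $M^{-1+\eps}+N^{-1/2+\eps}$ for the accelerated exponential Euler scheme when $f$ is bounded, and for a splitting scheme when $f$ is one-sided Lipschitz of polynomial growth. They also showed that the exponents are optimal.

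The main difficulty is to obtain rate $1$ for quadrature errors such as
\begin{equation}\label{eq:E}
E_t:=\int_0^tP_{t-s}\big(f(u_s)-f(u_{\us})\big)\,ds,
\end{equation}
where $P$ is the heat semigroup and $\us$ is the last point of the time grid not exceeding $s$. The time regularity of $u$ alone gives only $1/4$. In \cite{DGK} such errors are estimated by combining L\^e's stochastic sewing lemma \cite{Le} with product estimates in Besov spaces of negative regularity. For bounded $f$ the drift is removed by Girsanov's theorem. For superlinear $f$ a second, longer sewing argument is run along the scheme, supported by a priori bounds for the scheme and for two auxiliary equations. The later works \cite{AGK}, on a scheme with a higher spatial rate, and \cite{DGK2}, on the Burgers and Cahn--Hilliard equations, also rely on sewing. We know of no other proof.

Our aim is to prove both theorems of \cite{DGK} by elementary means. They are stated below as Theorems~\ref{thm:euler} and~\ref{thm:split}. The proof rests on two observations.

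The first is that, for fixed $s$ and $y$, the process $r\mapsto P_{s-r}u_r(y)$ is a real semimartingale that ends at $u_s(y)$. Let $f_\tau$ be the convolution of $f$ with the Gaussian law of the stochastic convolution at time $\tau$. In It\^o's formula for $f_{s-r}(P_{s-r}u_r(y))$ the second order term cancels, and one is left with
\[
f(u_s(y))=f_s(P_su_0(y))+\int_0^s\!\!\int_\T f'_{s-r}\big(P_{s-r}u_r(y)\big)\,p_{s-r}(y-z)\,\big[\xi(dr,dz)+f(u_r(z))\,dz\,dr\big].
\]
The integrand depends on $s$ only through the lag $s-r$, and it does so smoothly. If $h$ is the step size, replacing $s$ by $\us$ gains a factor $\min(1,h/(s-r))$, whose integral is of order $h\log M$. Moreover, the noise and the drift are integrated against the same function. A single $L^2$ bound therefore controls the former by the Burkholder--Davis--Gundy inequality and the latter by the Cauchy--Schwarz inequality.

The second observation is that this estimate is needed only along the exact solution. We compare each scheme with the process obtained by inserting $u$ into its nonlinear term. A step of the splitting scheme is Lipschitz on $L^2(\T)$ with constant $1+O(h)$, so the growth of $f$ has to be controlled only at $u$ and at the comparison process, never at the scheme.

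Both observations build on known ideas. The displayed identity is a scalar instance of the mild It\^o formula of Da Prato, Jentzen and R\"ockner \cite{DJR}. It is also a form of the It\^o--Tanaka trick \cite{FGP}, which was applied to Euler schemes for SDEs in \cite{MPT} and to fractional Brownian motion, through martingale representation, in \cite{CDR}. The functions $f_\tau(P_\tau\,\cdot)$ and their regularity in $\tau$ already appear inside the sewing arguments of \cite{BDG,DGK}. Comparison processes driven by the exact solution are common, see e.g.\ \cite{QW}, and the Lipschitz bound for the splitting step is used in \cite{BG,BCH}. Our contribution is to show that these tools suffice for rate $1$.

We close with two remarks. The proof uses two derivatives of $f$, whereas \cite{DGK} assumes three in the superlinear case, and it allows unbounded Lipschitz $f$ in the Euler scheme, as anticipated in \cite[Remark~2.8]{DGK}. We have not examined whether it also shortens the arguments of \cite{AGK,DGK2}.

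\section{Set-up and Statement}

Fix $T>0$ and let $\T=\R/\Z$. Let $\xi$ be a space-time white noise on $[0,T]\times\T$ with respect to a complete filtration $(\F_t)$. We write $P_tv=p_t*v$ for the heat semigroup, where
\[
p_t(x)=\sum_{k\in\Z}e^{-4\pi^2k^2t}e^{2\pi ikx}=\frac1{\sqrt{4\pi t}}\sum_{m\in\Z}e^{-(x-m)^2/4t}.
\]
A mild solution of \eqref{eq:SPDE} is an adapted, jointly continuous random field $u$ such that
\begin{equation}\label{eq:mild}
u_t=P_tu_0+\int_0^tP_{t-s}f(u_s)\,ds+O_t,\qquad O_t(x):=\int_0^t\!\!\int_\T p_{t-s}(x-z)\,\xi(ds,dz).
\end{equation}
The norms of $L^2$, $L^\infty$ and of the H\"older spaces $C^\alpha$ refer to functions on $\T$.

\begin{assumption}\label{asn}
{\rm(a)} The function $f:\R\to\R$ is twice differentiable, and there are $K,\ell\geq1$ such that for all $a\in\R$
\[
|f(a)|+|f'(a)|+|f''(a)|\leq K(1+|a|)^\ell,\qquad f'(a)\leq K.
\]
{\rm(b)} The initial condition $u_0$ is $\F_0$-measurable, and $\E\|u_0\|_{C^{1/2}}^p\leq\cM(p)<\infty$ for all $p\geq1$.
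\end{assumption}

Each of Assumptions~2.1 and~2.3 of \cite{DGK} implies Assumption~\ref{asn}, after enlarging $K$ by a fixed factor. In the first case $\ell=1$ and $f'$ is bounded. In the second case $\ell=2m+1$, where $m$ is the growth parameter used there.

For $M,N\in\N$ put $h=T/M$, $t_k=kh$ and $\us=\lfloor s/h\rfloor h$. Let $\Pi_N$ be the projection onto the Fourier modes $|k|\leq N$, and put $P^N_t=\Pi_NP_t$ and $O^N=\Pi_NO$. The accelerated exponential Euler scheme of \cite{JK}, extended to all $t\in[0,T]$, is
\begin{equation}\label{eq:V}
V_t=P^N_tu_0+\int_0^tP^N_{t-s}f(V_{\us})\,ds+O^N_t.
\end{equation}

\begin{theorem}[cf.\ {\cite[Theorem~2.2]{DGK}}]\label{thm:euler}
Let Assumption~\ref{asn} hold and suppose that $|f'|\leq K$. For all $\eps>0$ and $p\geq1$ there is $C=C(T,\eps,p,K,\ell,\cM)$ such that, for all $M,N\in\N$,
\[
\Big(\E\sup_{t\in[0,T]}\|u_t-V_t\|_{L^\infty}^p\Big)^{1/p}\leq C\big(N^{-1/2+\eps}+M^{-1+\eps}\big).
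\]
\end{theorem}

To define the splitting scheme, let $\Phi_t(a)$ solve $\partial_t\Phi_t(a)=f(\Phi_t(a))$ with $\Phi_0(a)=a$. Set $X_0=\Pi_Nu_0$ and
\[
X_{t_{k+1}}=P^N_h\Phi_h(X_{t_k})+O^N_{t_{k+1}}-P^N_hO^N_{t_k}.
\]
With $g_h(a):=(\Phi_h(a)-a)/h$, these are the values on the grid of the process
\begin{equation}\label{eq:X}
X_t=P^N_tu_0+\int_0^tP^N_{t-\us}\,g_h(X_{\us})\,ds+O^N_t,\qquad t\in[0,T].
\end{equation}

\begin{theorem}[cf.\ {\cite[Theorem~2.7]{DGK}}]\label{thm:split}
Let Assumption~\ref{asn} hold. For all $\eps>0$ and $p\geq1$ there is $C=C(T,\eps,p,K,\ell,\cM)$ such that, for all $M,N\in\N$,
\[
\Big(\E\sup_{t\in[0,T]}\|u_t-X_t\|_{L^2}^p\Big)^{1/p}\leq C\big(N^{-1/2+\eps}+M^{-1+\eps}\big).
\]
\end{theorem}

In both theorems $C$ depends on $\cM$ through a single, sufficiently high moment.

\section{Preliminaries}

From now on Assumption~\ref{asn} is in force and, without loss of generality, $\eps\in(0,1/2)$. The constants hidden in $\lesssim$ are deterministic. They depend only on $T,K,\ell,\cM$ and on the exponents $p,q,\alpha,\eps$ at hand.

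The Gaussian formula for the heat kernel gives, for $\tau\in(0,T]$,
\begin{equation}\label{eq:heat}
\|p_\tau\|_{L^1}=1,\qquad\|\partial_xp_\tau\|_{L^1}\lesssim\tau^{-1/2},\qquad\|\partial_\tau p_\tau\|_{L^1}\lesssim\tau^{-1},\qquad\|p_\tau\|_{L^2}^2\lesssim\tau^{-1/2}.
\end{equation}
In particular $P_\tau$ is a contraction on $L^2$, $L^\infty$ and $C^\alpha$. If $\kappa(s)=s$ or $\kappa(s)=\us$, then also
\begin{equation}\label{eq:C1}
\Big\|\int_0^tP_{t-\kappa(s)}w_s\,ds\Big\|_{C^1}\lesssim\sup_{s\leq t}\|w_s\|_{L^\infty}.
\end{equation}
We quote two textbook facts, valid for $\alpha\in(0,1/2)$ and $p\geq1$:
\begin{gather}
\E\sup_{t\in[0,T]}\|O_t\|_{C^\alpha}^p\lesssim1,\label{eq:O}\\
\|v-\Pi_Nv\|_{L^\infty}\lesssim N^{-\alpha}\log(N+1)\,\|v\|_{C^\alpha}.\label{eq:Leb}
\end{gather}
The first is Kolmogorov's criterion applied to the Gaussian field $O$, which satisfies $\E|O_t(x)-O_s(y)|^2\lesssim|t-s|^{1/2}+|x-y|$; see \cite[Chapter~3]{Wal}. The second is Lebesgue's estimate for the Fourier series of a H\"older function \cite[Chapter~II, \S10]{Zyg}.

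The following lemma is classical as well.

\begin{lemma}\label{lem:wp}
There is a unique mild solution $u$, and $\Lambda:=1+\sup_{t\in[0,T]}\|u_t\|_{L^\infty}$ satisfies $\E\Lambda^p\lesssim1$ for all $p\geq1$.
\end{lemma}

\begin{proof}
As $f$ is locally Lipschitz, pathwise Picard iteration in $C(\T)$ gives a unique adapted solution up to a possible blow-up time. Before that time, $v=u-O$ is a mild solution of
\[
\partial_tv=\Delta v+cv+f(O),\qquad c:=\int_0^1f'(O+\theta v)\,d\theta\leq K.
\]
By the maximum principle, $\|v_t\|_{L^\infty}\leq e^{KT}\big(\|u_0\|_{L^\infty}+T\sup_{s\leq T}\|f(O_s)\|_{L^\infty}\big)$. This excludes blow-up, and the moment bound follows from \eqref{eq:O}.
\end{proof}

Let $\mu$ be the standard normal law on $\R$. For $\tau\in[0,T]$ and $F\in\{f,f'\}$ define
\[
Q(\tau):=\int_0^\tau\|p_r\|_{L^2}^2\,dr,\qquad F_\tau(a):=\int_\R F\big(a+\sqrt{Q(\tau)}\,b\big)\,\mu(db).
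\]
By \eqref{eq:heat}, $Q(T)<\infty$. The function $(\tau,a)\mapsto f_\tau(a)$ is continuous with $f_0=f$. It is smooth for $\tau>0$, where
\begin{equation}\label{eq:PDE}
\partial_af_\tau=f'_\tau,\qquad\partial_\tau f_\tau=\tfrac12Q'(\tau)\,\partial_a^2f_\tau.
\end{equation}
All temporal errors will be measured by the function $\rho(\tau):=\min(1,h/\tau)$, with $\rho(0):=1$. Note that
\begin{equation}\label{eq:eta}
\eta:=\int_0^T\rho(\tau)\,d\tau=h(1+\log M).
\end{equation}

\begin{lemma}\label{lem:lag}
Let $0\leq\tau'\leq\tau\leq T$ with $\tau-\tau'\leq h$, let $v\in C(\T)$ and $F\in\{f,f'\}$. Then
\begin{align}
\|(P_\tau-P_{\tau'})v\|_{L^j}&\lesssim\rho(\tau)\,\|v\|_{L^j},\qquad j=2,\infty,\label{eq:lagP}\\
\|F_\tau(P_\tau v)\|_{L^\infty}&\lesssim(1+\|v\|_{L^\infty})^{\ell},\label{eq:sizeF}\\
\|F_\tau(P_\tau v)-F_{\tau'}(P_{\tau'}v)\|_{L^\infty}&\lesssim\rho(\tau)\,(1+\|v\|_{L^\infty})^{\ell+1}.\label{eq:lagF}
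\end{align}
\end{lemma}

\begin{proof}
Put $\sigma=\sqrt Q$. Since $Q'(r)=\sum_ke^{-8\pi^2k^2r}$ is decreasing, we have $rQ'(r)\leq Q(r)$, and so $0\leq\sigma'(r)\leq\sigma(T)/(2r)$. We first prove \eqref{eq:lagP} together with $|\sigma(\tau)-\sigma(\tau')|\lesssim\rho(\tau)$. If $\tau\leq2h$, then $\rho(\tau)\geq1/2$ and both bounds are trivial. If $\tau>2h$, then $\tau'\geq\tau/2$, and both follow by integrating $\|\partial_rp_r\|_{L^1}+\sigma'(r)\lesssim1/r$ over $[\tau',\tau]$.

The bound \eqref{eq:sizeF} is immediate from the growth of $F$. By the mean value theorem and the two bounds just proved,
\[
\big|F(P_\tau v+\sigma(\tau)b)-F(P_{\tau'}v+\sigma(\tau')b)\big|\lesssim\rho(\tau)\,(1+\|v\|_{L^\infty}+|b|)^{\ell+1}.
\]
Integrating against $\mu(db)$ gives \eqref{eq:lagF}.
\end{proof}

\section{Proof of Theorem \ref{thm:euler}}\label{sec:euler}

Let $\kappa(s)=s$ in the case of the Euler scheme and $\kappa(s)=\us$ in the case of the splitting scheme. We compare both the solution and the scheme with
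\begin{equation}\label{eq:W}
W_t:=\Pi_N\widetilde W_t,\qquad\widetilde W_t:=P_tu_0+\int_0^tP_{t-\kappa(s)}f(u_{\us})\,ds+O_t.
\end{equation}
Most of this section is spent on the following lemma. It does not require $f'$ to be bounded, and it will be used again in Section~\ref{sec:split}.

\begin{lemma}\label{lem:cons}
For either choice of $\kappa$ and all $p\geq1$, the random variable $D:=\sup_{t\in[0,T]}\|u_t-W_t\|_{L^\infty}$ satisfies
\[
\|D\|_{L^p(\Omega)}\lesssim N^{-1/2+\eps}+M^{-1+\eps}.
\]
\end{lemma}

We begin with the identity announced in the introduction. Write
\[
\zeta(dr,dz):=\xi(dr,dz)+f(u_r(z))\,dz\,dr,
\]
so that an integral against $\zeta$ is the sum of an It\^o integral and a Lebesgue integral.

\begin{lemma}\label{lem:ito}
For every $s\in[0,T]$ and $y\in\T$, almost surely,
\begin{equation}\label{eq:ito}
f(u_s(y))=f_s\big(P_su_0(y)\big)+\int_0^s\!\!\int_\T f'_{s-r}\big(P_{s-r}u_r(y)\big)\,p_{s-r}(y-z)\,\zeta(dr,dz).
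\end{equation}
\end{lemma}

\begin{proof}
Let $s>0$ and put $Y_r=P_{s-r}u_r(y)$ for $r\in[0,s]$. By \eqref{eq:mild} and the semigroup property,
\[
Y_r=P_su_0(y)+\int_0^r\!\!\int_\T p_{s-r'}(y-z)\,\zeta(dr',dz).
\]
Thus $Y$ is a continuous real semimartingale with $d\langle Y\rangle_r=Q'(s-r)\,dr$ and $Y_s=u_s(y)$. It\^o's formula and \eqref{eq:PDE} give, for $r<s$,
\[
d\big[f_{s-r}(Y_r)\big]=f'_{s-r}(Y_r)\,dY_r+\Big(\tfrac12Q'(\tau)\,\partial_a^2f_\tau-\partial_\tau f_\tau\Big)\Big|_{\tau=s-r}(Y_r)\,dr=f'_{s-r}(Y_r)\,dY_r.
\]
Integrate over $[0,s-\delta]$ and let $\delta\to0$. The left-hand side converges by continuity, and the right-hand side converges because $|f'_{s-r}(Y_r)|\lesssim\Lambda^\ell$ by \eqref{eq:sizeF}.
\end{proof}

The next proposition is the source of the temporal rate.

\begin{proposition}\label{prop:quad}
For all $p\geq1$, the quadrature error \eqref{eq:E} satisfies
\[
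\Big(\E\sup_{t\in[0,T]}\|E_t\|_{L^\infty}^p\Big)^{1/p}\lesssim M^{-1+\eps}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a fixed point $(t,x)$.} We show that for all $q\geq2$, uniformly in $t$ and $x$,
\begin{equation}\label{eq:point}
\|E_t(x)\|_{L^q(\Omega)}\lesssim\eta.
\end{equation}
Put $\phi_s(y)=p_{t-s}(x-y)$ for $s<t$, so that $\|\phi_s\|_{L^1}=1$ and $\int_0^t\|\phi_s\|_{L^2}^2\,ds=Q(t)$. Define
\[
B_{r,s}(\tau):=P_\tau\big[\phi_s\,f'_\tau(P_\tau u_r)\big]\quad\text{for }\tau>0,\qquad B_{r,s}(\tau):=0\quad\text{for }\tau\leq0.
\]
Subtract \eqref{eq:ito} at time $\us$ from \eqref{eq:ito} at time $s$, and integrate against $\phi_s(y)\,dy\,ds$ over $[0,t]\times\T$. This measure is finite, and by \eqref{eq:sizeF} the integrands in \eqref{eq:ito} are bounded in $L^2(\Omega\times[0,T]\times\T)$, uniformly in $(s,y)$. Hence the stochastic Fubini theorem \cite[Section~4.5]{DPZ} applies. Since $p_\tau$ is even, it yields
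\begin{equation}\label{eq:rep}
E_t(x)=\int_0^t\!\!\int_\T\phi_s(y)\big[f_s(P_su_0)-f_{\us}(P_{\us}u_0)\big](y)\,dy\,ds+\int_0^t\!\!\int_\T H_r(z)\,\zeta(dr,dz),
\end{equation}
where
\[
H_r:=\int_r^t\big(B_{r,s}(s-r)-B_{r,s}(\us-r)\big)\,ds.
\]
The process $H$ is predictable, because $H_r$ is a deterministic function of $r$ and $u_r$.

By \eqref{eq:lagF} and \eqref{eq:eta}, the first term in \eqref{eq:rep} is $\lesssim\Lambda^{\ell+1}\eta$ in absolute value. For the second term we claim that, for $r<s<t$,
\begin{equation}\label{eq:B}
\|B_{r,s}(s-r)-B_{r,s}(\us-r)\|_{L^2}\lesssim\Lambda^{\ell+1}\rho(s-r)\,\|\phi_s\|_{L^2}.
\end{equation}
Write $\tau=s-r$ and $\tau'=\us-r$. If $\tau'\leq0$, then $\tau\leq h$, so $\rho(\tau)=1$ and \eqref{eq:B} follows from \eqref{eq:sizeF}. If $\tau'>0$, then
\[
B_{r,s}(\tau)-B_{r,s}(\tau')=(P_\tau-P_{\tau'})\big[\phi_s\,f'_\tau(P_\tau u_r)\big]+P_{\tau'}\big[\phi_s\big(f'_\tau(P_\tau u_r)-f'_{\tau'}(P_{\tau'}u_r)\big)\big],
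\]
and \eqref{eq:B} follows from the three bounds of Lemma~\ref{lem:lag}.

By \eqref{eq:B} and Young's convolution inequality in the time variable,
\[
\|H\|_{L^2([0,t]\times\T)}\lesssim\Lambda^{\ell+1}\Big(\int_0^t\Big(\int_r^t\rho(s-r)\|\phi_s\|_{L^2}\,ds\Big)^2dr\Big)^{1/2}\leq\Lambda^{\ell+1}\,\eta\,Q(T)^{1/2}.
\]
We apply the Burkholder--Davis--Gundy inequality to the noise part of $\zeta$, and the Cauchy--Schwarz inequality with $|f(u)|\leq K\Lambda^\ell$ to the drift part. This gives
\[
\Big\|\int_0^t\!\!\int_\T H_r(z)\,\zeta(dr,dz)\Big\|_{L^q(\Omega)}\lesssim\Big\|(1+\Lambda^\ell)\,\|H\|_{L^2([0,t]\times\T)}\Big\|_{L^q(\Omega)}\lesssim\eta\,\|\Lambda^{2\ell+1}\|_{L^q(\Omega)}.
\]
Now \eqref{eq:point} follows from Lemma~\ref{lem:wp}.

\emph{Step 2: the supremum.} The integrand in \eqref{eq:E} is bounded by $2K\Lambda^\ell$. Hence
\[
\|E_t\|_{L^\infty}\leq\|P_{t-\ut}E_{\ut}\|_{L^\infty}+2Kh\Lambda^\ell\leq\|E_{\ut}\|_{L^\infty}+2Kh\Lambda^\ell.
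\]
Moreover $E_0=0$, and $\|E_t\|_{C^1}\lesssim\Lambda^\ell$ by \eqref{eq:C1}. Therefore
\[
\sup_{t\in[0,T]}\|E_t\|_{L^\infty}\lesssim\max_{1\leq j,k\leq M}|E_{t_k}(j/M)|+\Lambda^\ell M^{-1}.
\]
Bounding the $q$-th power of the maximum by the sum of the $M^2$ $q$-th powers and using \eqref{eq:point}, we find that the right-hand side has $L^q(\Omega)$-norm $\lesssim M^{2/q}\eta$. It remains to choose $q\geq\max(p,4/\eps)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cons}]
By \eqref{eq:mild} and \eqref{eq:W},
\[
u_t-W_t=E_t+\int_0^t\big(P_{t-s}-P_{t-\kappa(s)}\big)f(u_{\us})\,ds+\big(\widetilde W_t-\Pi_N\widetilde W_t\big).
\]
The first term is covered by Proposition~\ref{prop:quad}. By \eqref{eq:lagP} and $\rho(t-\kappa(s))\leq\rho(t-s)$, the second has $L^\infty$-norm $\lesssim\Lambda^\ell\eta$. For the third, take $\alpha=(1-\eps)/2$. Then \eqref{eq:Leb} and \eqref{eq:C1} give
\[
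\|\widetilde W_t-\Pi_N\widetilde W_t\|_{L^\infty}\lesssim N^{-1/2+\eps}\big(\|u_0\|_{C^{1/2}}+\Lambda^\ell+\|O_t\|_{C^\alpha}\big).
\]
Take the supremum over $t$ and use \eqref{eq:O} and Lemma~\ref{lem:wp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
Take $\kappa(s)=s$. By \eqref{eq:V} and \eqref{eq:W},
\[
V_t-W_t=\int_0^tP^N_{t-s}\big(f(V_{\us})-f(u_{\us})\big)\,ds.
\]
We have $\|P^N_\tau v\|_{L^\infty}\leq\|p_\tau\|_{L^2}\|\Pi_Nv\|_{L^2}\leq\|p_\tau\|_{L^2}\|v\|_{L^\infty}$, and $f$ is $K$-Lipschitz. By the Cauchy--Schwarz inequality, the almost surely finite function $e(t):=\sup_{r\leq t}\|u_r-V_r\|_{L^\infty}$ therefore satisfies
\[
e(t)^2\leq2D^2+2K^2Q(T)\int_0^te(s)^2\,ds.
\]
Gr\"onwall's lemma gives $e(T)\lesssim D$, and Lemma~\ref{lem:cons} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:split}}\label{sec:split}

Given Lemma~\ref{lem:cons}, only a pathwise stability estimate remains. It uses two properties of the flow $\Phi$.

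\begin{lemma}\label{lem:flow}
The flow $\Phi$ exists for all positive times. For $\tau\in[0,h]$, the map $\Psi_\tau(a):=a+\tau g_h(a)$ is Lipschitz with constant $e^{Kh}$. With $n=\ell^2+\ell$, we have for all $a,b\in\R$
\begin{equation}\label{eq:g}
|g_h(a)-f(b)|\lesssim(1+|a|+|b|)^n\,\big(h+|a-b|\big).
\end{equation}
\end{lemma}

\begin{proof}
Both $f(\Phi_t(a))$ and $\partial_a\Phi_t(a)$ solve the linear equation $\dot z=f'(\Phi_t(a))z$, and $f'\leq K$. Hence $|f(\Phi_t(a))|\leq e^{Kt}|f(a)|$ and $|\partial_a\Phi_t(a)|\leq e^{Kt}$. The first bound excludes blow-up. The second gives the Lipschitz property, since $\Psi_\tau$ is a convex combination of the identity and $\Phi_h$.

For $t\leq h$, the first bound also gives $|\Phi_t(a)-a|\lesssim h(1+|a|)^\ell$. By the mean value theorem,
\[
|f(\Phi_t(a))-f(b)|\lesssim(1+|a|+|b|)^{\ell^2}\big(h(1+|a|)^\ell+|a-b|\big).
\]
As $g_h(a)=h^{-1}\int_0^hf(\Phi_t(a))\,dt$, averaging over $t$ proves \eqref{eq:g}.
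\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Take $\kappa(s)=\us$, and let $t=t_k+\tau$ with $0\leq k<M$ and $\tau\in[0,h]$. By \eqref{eq:X} and \eqref{eq:W},
\begin{align*}
X_t-W_t&=P^N_\tau\big[X_{t_k}-W_{t_k}+\tau\big(g_h(X_{t_k})-f(u_{t_k})\big)\big]\\
&=P^N_\tau\big[\Psi_\tau(X_{t_k})-\Psi_\tau(W_{t_k})+\tau\big(g_h(W_{t_k})-f(u_{t_k})\big)\big].
\end{align*}
Since $P^N_\tau$ is a contraction on $L^2$, Lemma~\ref{lem:flow} yields
\[
\|X_t-W_t\|_{L^2}\leq e^{Kh}\|X_{t_k}-W_{t_k}\|_{L^2}+hR,\qquad R:=\max_{j\leq M}\|g_h(W_{t_j})-f(u_{t_j})\|_{L^\infty}.
\]
As $X_0=W_0$, iterating at most $M$ times gives $\sup_t\|X_t-W_t\|_{L^2}\leq Te^{KT}R$. By \eqref{eq:g} and $|W|\leq\Lambda+D$, we have $R\lesssim(\Lambda+D)^n(h+D)$. Thus
\[
\sup_{t\in[0,T]}\|u_t-X_t\|_{L^2}\lesssim(\Lambda+D)^n\,(h+D).
\]
By Lemmas~\ref{lem:wp} and~\ref{lem:cons}, every moment of $\Lambda+D$ is bounded uniformly in $M$ and $N$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:cons}, with $2p$ in place of $p$, finish the proof.
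\end{proof}

\begin{remark}
The operators $P^N_\tau$ are in general not contractions on $L^\infty$: as $\tau\to0$, their norm tends to the Lebesgue constant, which is of order $\log N$. Such a contraction property is invoked in the proofs of Propositions~4.1 and~5.3 in the arXiv version of \cite{DGK}. Our stability estimates use only the $L^2\to L^2$ and $L^2\to L^\infty$ norms of $P^N_\tau$, so the two theorems do not depend on that step.
\end{remark}

\end{document}
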